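\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kav}{K^{\mathrm{av}}}
\newcommand{\Lt}{\widetilde L}
\newcommand{\dd}{\delta_{\mathrm d}}
\newcommand{\od}{\delta_{\mathrm o}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
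\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[BCS critical temperature via an entropy inequality]{The shift of the BCS critical temperature in external fields via an entropy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank, Hainzl, Seiringer and Solovej computed how weak, slowly varying electric and magnetic fields move the critical temperature of the Bardeen--Cooper--Schrieffer functional. We give a short, self-contained proof of their theorem, with a smaller error term. It rests on a matrix inequality that bounds the free energy of an arbitrary state from below by a quadratic form in its pair wave function. This form agrees to high order with the Hessian at the normal state, so the Ginzburg--Landau functional need not be derived. We also show that a positivity hypothesis used implicitly in the original proof cannot be omitted.
\end{abstract}

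\maketitle

\section{Introduction}

According to the theory proposed in 1957 by Bardeen, Cooper and Schrieffer \cite{BCS}, a system of fermions is superconducting when it can lower its free energy by forming pairs. Gor'kov \cite{G} argued soon afterwards that, near the transition, the centers of mass of these pairs obey the macroscopic theory of Ginzburg and Landau \cite{GL}. Frank, Hainzl, Seiringer and Solovej turned this into a theorem in \cite{FHSS1}. In \cite{FHSS2} they built on that work to determine how external fields affect the transition temperature. Here we prove the latter result directly.

The fields are weak, and their length scale exceeds that of the interaction by a large factor $1/h$. Because the transition is not known to be unique, one considers two temperatures. Below $\underline{T_c(h)}$ the system is always superconducting, and above $\overline{T_c(h)}$ it never is. The theorem of \cite{FHSS2} says that both are equal to
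\begin{equation}\label{eq:intro}
T_c(1-D_ch^2)+o(h^2)\,,
\end{equation}
where $T_c$ is the critical temperature of the translation-invariant model \cite{HHSS} and $D_c$ is the lowest eigenvalue of a linear Ginzburg--Landau operator.

Since the answer comes from a linear problem, one would like to read it off from the Hessian of the free energy at the normal state. This Hessian is a two-body operator $L_T+V$, where $V$ is the interaction and $L_T$ is a function of the Hamiltonians $\hh_x$ and $\hh_y$ of the two particles in a pair. However, it controls only small perturbations of the normal state, while an upper bound on $\overline{T_c(h)}$ concerns all states. Klein's inequality does give a quadratic lower bound for all states, but it loses a term of order $(\hh_x-\hh_y)^2$, which is as large as the effect to be computed.

Our main observation is that every state $\Gamma$, with pair wave function $\alpha$, satisfies
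\begin{equation}\label{eq:introkey}
\F_T(\Gamma)-F_T^{(0)}\geq\langle\alpha|\Lt_T+V|\alpha\rangle\,,
\qquad \Lt_T=L_T-O\big((\hh_x-\hh_y)^6\big)\,.
\end{equation}
The left side is the free energy measured from that of the normal state, and $\Lt_T$ is explicit. The proof is a computation with finite matrices. Both bounds in \eqref{eq:intro} then follow from one first order expansion of a linear operator.

There is one caveat about the hypotheses. In \cite{FHSS2} a certain one-body operator is assumed to be non-negative on even functions, but the proof uses its non-negativity on all functions. We assume the latter explicitly. Appendix \ref{app} shows that \eqref{eq:intro} is false in general without it.

\section{Description of the model and main result}

Let $d\in\{1,2,3\}$ and let $\calC=(\R/\Z)^d$ be the unit torus. Functions and operators are called periodic if they are invariant under translations by $\Z^d$, and $\Tr$ is the trace per unit volume.

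\subsection{The BCS model}

The data are a chemical potential $\mu\in\R$, a temperature $T=\beta^{-1}\geq0$, an interaction $V:\R^d\to\R$, and electric and magnetic potentials $W:\R^d\to\R$ and $A:\R^d\to\R^d$.

\begin{assumption}\label{ass1}
The function $V$ is even and lies in $L^1(\R)$ if $d=1$, in $L^p(\R^2)$ for some $1<p<\infty$ if $d=2$, and in $L^{3/2}(\R^3)$ if $d=3$. The potentials $W\in L^\infty$ and $A\in C^1$ are periodic.
\end{assumption}

An \emph{admissible state} is a periodic operator
$$
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \overline\alpha&1-\overline\gamma\end{pmatrix}
$$
on $L^2(\R^d)\oplus L^2(\R^d)$ with $0\leq\Gamma\leq1$ and $\Tr(1-\Delta)\gamma<\infty$. The bar conjugates the integral kernel, so $\alpha(x,y)=\alpha(y,x)$. With $\hh=(-ih\nabla+hA)^2+h^2W-\mu$, the free energy of $\Gamma$ is
$$
\F_T(\Gamma)=\Tr\hh\gamma-TS(\Gamma)+\iint_{\calC\times\R^d}V(h^{-1}(x-y))\,|\alpha(x,y)|^2\,dx\,dy\,.
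$$
Since $1-\Gamma$ is anti-unitarily equivalent to $\Gamma$, the entropy can be written as
$$
S(\Gamma)=-\Tr\Gamma\ln\Gamma=\tfrac12\Tr\sigma(\Gamma)\,,\qquad \sigma(x)=-x\ln x-(1-x)\ln(1-x)\,.
$$
By the Gibbs variational principle, for $T>0$ the only minimizer among states with $\alpha=0$ is the \emph{normal state} $\Gamma_0$, for which $\gamma=(1+e^{\beta\hh})^{-1}$. Its free energy is $F_T^{(0)}=-T\Tr\ln(1+e^{-\beta\hh})$, understood as a limit if $T=0$. The two critical temperatures are
\begin{align*}
\overline{T_c(h)}&=\inf\{T>0:\ \F_{T'}(\Gamma)>F_{T'}^{(0)}\text{ for all }T'>T\text{ and all }\Gamma\neq\Gamma_0\}\,,\\
\underline{T_c(h)}&=\sup\{T>0:\ \inf\nolimits_\Gamma\F_{T'}(\Gamma)<F_{T'}^{(0)}\text{ for all }T'<T\}\,.
\end{align*}

For $E\in\R$ let
$$
K_T(E)=\frac{E}{\tanh(\beta E/2)}\,,\qquad N_T(E)=\frac{\beta^2E}{2\sinh(\beta E)}\,,
$$
and $K_0(E)=|E|$. For $T>0$ the function $K_T$ is convex, $K_T(E)\geq\max\{2T,|E|\}$ and $0<\partial_TK_T\leq2$. In $L^2(\R^d)$, with variable $r$, we write $p=-i\nabla_r$ and $\eps=p^2-\mu$. Then $T_c$ is the smallest $T\geq0$ for which $K_T(\eps)+V\geq0$ on even functions.

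By the theorems of Sobolev and Rellich, $V$ is compact from $H^1$ to $H^{-1}$. Hence the essential spectrum of $K_T(\eps)+V$ lies in $[2T,\infty)$. If $T_c>0$, it follows that zero is an isolated eigenvalue at $T=T_c$.

\begin{assumption}\label{ass2}
{\rm(i)} We have $T_c>0$, and the even functions in the kernel of $K_{T_c}(\eps)+V$ form a one-dimensional space.

{\rm(ii)} The inequality $K_{T_c}(\eps)+V\geq0$ holds on all of $L^2(\R^d)$.
\end{assumption}

Part (i) is \cite[Assumption 2.3]{FHSS2}. Part (ii) is not listed there, but it is used in the proof of \cite[Prop.~4.4]{FHSS2}. It is also used in \cite[Sec.~1.4]{FHSS1} to show that the matrix $\Lambda_0$ below is positive. Its role in arguments of this kind was pointed out by Roos \cite[Lemma 1.4]{R}, who also gives sufficient conditions for it.

\subsection{Asymptotics of the critical temperature}

Let $\alpha_*$ be a real, even, normalized solution of $(K_{T_c}(\eps)+V)\alpha_*=0$. With all functions evaluated at $T=T_c$, put
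\begin{equation}\label{eq:lambdas}
\begin{gathered}
(\Lambda_0)_{ij}=\langle\alpha_*|\tfrac14\delta_{ij}K_T'(\eps)+p_ip_jN_T(\eps)|\alpha_*\rangle\,,\\
\Lambda_1=\langle\alpha_*|K_T'(\eps)|\alpha_*\rangle\,,\qquad
\Lambda_2=\langle\alpha_*|T\partial_TK_T(\eps)|\alpha_*\rangle>0\,.
\end{gathered}
\end{equation}
In $L^2(\calC)$ we define
$$
\Pi=-i\nabla+2A\,,\qquad \calL=\Pi\cdot\Lambda_0\Pi+\Lambda_1W\,,\qquad D_c=\Lambda_2^{-1}\inf\spec\calL\,.
$$
The following is \cite[Theorem 2.4]{FHSS2} in quantitative form.

\begin{theorem}\label{main}
Let Assumptions \ref{ass1} and \ref{ass2} hold. Then $\Lambda_0$ is positive definite, and there is a constant $C$ such that for all small $h>0$
\begin{equation}\label{eq:main}
-D_c-Ch\leq\frac{\underline{T_c(h)}-T_c}{h^2T_c}\leq\frac{\overline{T_c(h)}-T_c}{h^2T_c}\leq-D_c+Ch^{1/2}\,.
\end{equation}
In particular, $h^{-2}(\underline{T_c(h)}-T_c)$ and $h^{-2}(\overline{T_c(h)}-T_c)$ both tend to $-T_cD_c$ as $h\to0$.
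\end{theorem}

\begin{remarks*}
\begin{enumerate}[(1)]
\item The middle inequality holds by definition. In \cite{FHSS2} the error on the right is $h^{1/3}$, $h^{1/3}|\ln h|^{1/6}$ and $h^{1/5}$ for $d=1,2,3$, respectively. The summability conditions imposed there on the Fourier coefficients of $W$ and $A$ imply our conditions.
\item To compare coefficients, let $t_*=2K_{T_c}(\eps)\widehat{\alpha_*}=-2\widehat{V\alpha_*}$ and
$$
g_1(z)=\frac{\sinh z-z}{2z^2\cosh^2(z/2)}\,,\qquad g_2(z)=\frac{\tanh(z/2)}{2z\cosh^2(z/2)}\,.
$$
With $z=\beta E$ one has $K_T'=\beta^2K_T^2g_1(z)$, $N_T=\frac12\beta^3K_T^2g_2(z)$ and $T\partial_TK_T=\frac12\beta K_T^2\cosh^{-2}(z/2)$. Hence, with $\beta_c=1/T_c$ and $z=\beta_c(p^2-\mu)$,
\begin{gather*}
(\Lambda_0)_{ij}=\frac{\beta_c^2}{16}\int t_*^2\,\big(\delta_{ij}g_1(z)+2\beta_cp_ip_jg_2(z)\big)\,dp\,,\\
\Lambda_1=\frac{\beta_c^2}4\int t_*^2\,g_1(z)\,dp\,,\qquad
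\Lambda_2=\frac{\beta_c}8\int\frac{t_*^2\,dp}{\cosh^2(z/2)}\,.
\end{gather*}
Up to a common factor $(2\pi)^d$, which cancels in $D_c$, these are the coefficients of \cite{FHSS2}. (The arXiv version of that paper misprints the prefactors of $\Lambda_0$ and $\Lambda_2$. The values above are those that result from its proof, and they appear in \cite{FH,FHO}.)
\end{enumerate}
\end{remarks*}

\subsubsection*{Notation}
Throughout, $h$ is sufficiently small. The positive constants $c$ and $C$, and those implicit in $\lesssim$ and $O(\cdot)$, are independent of $h$, of the vectors involved, and of $T$ in the range under consideration.

\subsection{Connection to earlier work}

The proof in \cite{FHSS2} follows the derivation of the Ginzburg--Landau functional in \cite{FHSS1}. It decomposes a state of low energy, cuts off the resulting order parameter in momentum space, and compares the state with a Gibbs state built from that order parameter. The energy and the pair wave function of the Gibbs state are computed with the two semi-classical theorems of \cite{FHSS1}. None of these steps is needed here. Deuchert, Hainzl and Maier \cite{DHM1,DHM2} extended that approach, under stronger regularity assumptions, to magnetic fields with non-zero flux. We do not treat such fields, and we do not compute the free energy below the transition.

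Frank, Hainzl and Langmann \cite{FHL} and Frank and Hainzl \cite{FH} obtained \eqref{eq:intro} for the temperature at which the Hessian loses positivity, for a homogeneous magnetic field and for an electric field, respectively. These results concern local stability, for bounded attractive interactions. The errors in \cite{FH} are of the same order as those in \eqref{eq:main}. We follow these papers in working with the two-body operator in relative and center of mass coordinates.

Enclosing the transition between two linear criteria goes back to Freiji, Hainzl and Seiringer \cite{FrHS}. They treat translation-invariant states of spin-imbalanced systems, where the relevant matrices are $2\times2$, and their criteria coincide for small imbalance. Roos \cite{R} formulated two such criteria for general states. Her lower bound on the free energy is \eqref{eq:introkey} with $\frac12(K_T(\hh_x)+K_T(\hh_y))$ in place of $\Lt_T$, and it comes from the Klein inequalities of \cite{HLS} and \cite[Lemma 1]{FHSS1}. Theorem \ref{thm:key} below improves this bound. Its proof uses an idea from \cite{FHSS1}, namely that the terms discarded there control the fourth Schatten norm of $\alpha$.

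No result of these papers is used in the proofs below.

\section{Preliminaries}

\subsection{Two-body operators and norms}\label{sec:def}

For $a,b\in\R$ and $T>0$ put $m_a=\tanh(\beta a/2)$, $\chi=e^{-4\beta^2(a-b)^2}$ and
$$
\Kav_T=\frac{K_T(a)+K_T(b)}2\,,\qquad L_T=\frac{a+b}{m_a+m_b}\,,\qquad
\Lt_T=L_T-(1-\chi)^2(L_T-\Kav_T)\,.
$$
Since $T\int_1^\infty(\lambda^2-m_a^2)^{-1}d\lambda=K_T(a)/2$, we have
\begin{equation}\label{eq:LK}
L_T-\Kav_T=\frac{m_a-m_b}{m_a+m_b}\,\frac{K_T(a)-K_T(b)}2=T\int_1^\infty\frac{(m_a-m_b)^2\,d\lambda}{(\lambda^2-m_a^2)(\lambda^2-m_b^2)}\geq0\,.
\end{equation}
(The inequality is also in \cite[Lemma 2.7]{RoS}.) In the variables $s=(a+b)/2$ and $t=(a-b)/2$, convexity and the addition formulas give
\begin{equation}\label{eq:chain}
K_T(s)\leq\Kav_T\leq\Lt_T\leq L_T=K_T(s)+\frac{s}{\sinh\beta s}\,(\cosh\beta t-1)\,.
\end{equation}

Let $\mu_0=|\mu|+1$, suppose that $a,b\geq-\mu_0$, and put $\rho=s+\mu_0+1\geq1+|t|$. For $T$ in a compact subset of $(0,\infty)$, both $F=L_T$ and $F=\Lt_T$ satisfy
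\begin{equation}\label{eq:taylor}
\big|F-K_T(s)-t^2N_T(s)\big|\lesssim\rho\,e^{-\beta(s-|t|)}\min\{1,|t|^3\}\lesssim|t|^3\rho^{-2}\,.
\end{equation}
The first inequality follows from \eqref{eq:chain} and $0\leq L_T-\Lt_T\leq(1-\chi)^2(L_T-K_T(s))$. For the second, $s-|t|\geq-\mu_0$ implies $\rho^3e^{-\beta(s-|t|)}\lesssim(1+|t|)^3$. In particular, $\rho\lesssim F\lesssim\rho$.

We use the same letters for the commuting self-adjoint operators $a=\hh_x$ and $b=\hh_y$ on kernels in $L^2(\calC\times\R^d)$, and for functions of them. For small $h$ we have $a,b\geq-\mu_0$. Thus $L_T+V$ and $\Lt_T+V$ are closed, semibounded forms on $H^1(\calC\times\R^d)$.

The Floquet decomposition \cite[Sec.~XIII.16]{RS} writes a periodic operator $O$ as a direct integral of operators $O^k$ in $L^2(\calC)$, with $k\in[0,2\pi)^d$. Then $\Tr O$ is the average of the ordinary traces $\tr O^k$. The fibers of $\hh$ and $\overline\hh$ have eigenbases, with eigenvalues $a_i$ and $b_j$ depending on $k$. Since $a$ is left multiplication by $\hh$ and $b$ is right multiplication by $\overline\hh$, in these bases
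\begin{equation}\label{eq:floquet}
\langle\alpha|F(a,b)|\alpha\rangle=\int_{[0,2\pi)^d}\sum_{i,j}F(a_i,b_j)\,|\alpha^k_{ij}|^2\,\frac{dk}{(2\pi)^d}\,.
\end{equation}
For matrices, $\|\cdot\|_p$ is the Schatten norm and $\{\cdot,\cdot\}$ is the anticommutator. We use H\"older's inequality and Riesz--Thorin interpolation for these norms \cite[Ch.~2]{S}.

\subsection{Key inequality}

\begin{theorem}\label{thm:key}
Let $T>0$ and $H=\diag(a_1,\dots,a_n,-b_1,\dots,-b_n)$ with $a_i,b_j\in\R$. Let $0\leq\Gamma\leq1$ be a $2n\times2n$ matrix with upper right block $\alpha$. Then its relative entropy with respect to $(1+e^{\beta H})^{-1}$ satisfies
$$
\calH:=\tr\big[\beta H\Gamma-\sigma(\Gamma)+\ln(1+e^{-\beta H})\big]\geq2\beta\sum_{i,j}\Lt_T(a_i,b_j)\,|\alpha_{ij}|^2\,.
$$
\end{theorem}

\begin{proof}
\emph{Step 1. A variational bound.} Put
$$
Z=\tfrac12\beta H\,,\quad M_0=\tanh Z\,,\quad M=1-2\Gamma\,,\quad\delta=M-M_0\,,
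$$
and $E=M^2-M_0^2=\{M_0,\delta\}+\delta^2$. Split $\delta=\dd+\od$ into its block diagonal and block off-diagonal parts. The upper right block of $\od$ is $-2\alpha$, and $\|\od\|_\infty\leq1$. We abbreviate $u=\|\dd\|_2$ and $v=\|\od\|_4^2$.

We have $\calH=\tr[\varphi(M)-\varphi(M_0)-Z\delta]$, where
$$
\varphi(m)=\ln2-\sigma\Big(\frac{1-m}2\Big)=\sum_{k\geq1}\frac{m^{2k}}{2k(2k-1)}=-\frac12\int_1^\infty\ln\Big(1-\frac{m^2}{\lambda^2}\Big)\,d\lambda\,.
$$
All integrals in $\lambda$ below are over $(1,\infty)$. The diagonal matrix $R=(\lambda^2-M_0^2)^{-1/2}$ satisfies $R(\lambda^2-M^2)R=1-RER$ and $\int R^2\,d\lambda=Z\coth Z$. Hence $\int\tr RER\,d\lambda=2\tr Z\delta+\tr(Z\coth Z)\delta^2$, and
$$
2\calH=\tr(Z\coth Z)\delta^2+\int\big[-\ln\det(1-RER)-\tr RER\big]\,d\lambda\,.
$$
Let $\Xi>-1$ be a Hermitian matrix depending on $\lambda$. We apply the inequality $\ln\det B\leq\tr(B-1)$ to $B=(1+\Xi)^{1/2}(1-RER)(1+\Xi)^{1/2}>0$. Since $Z\coth Z\geq1$, this gives
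\begin{equation}\label{eq:var}
2\calH\geq u^2+\tr(Z\coth Z)\od^2+\int\big[\tr R\,\Xi RE-\tr\Xi+\ln\det(1+\Xi)\big]\,d\lambda\,.
\end{equation}

\emph{Step 2. Choice of $\Xi$.} Let $\tau_{ij}=\beta(a_i-b_j)/2$ and $\chi_{ij}=e^{-16\tau_{ij}^2}$. Let $Y$ be the Hermitian, block off-diagonal matrix whose upper right block has entries $-2\alpha_{ij}\chi_{ij}\sinh\tau_{ij}$. Multiplying these entries by $e^{ik\tau_{ij}}$ amounts to multiplying the block by two unitaries. Moreover,
$$
e^{-16\tau^2}\sinh\tau=-ie^{1/64}\int_\R e^{ik\tau}\sin(k/32)\,e^{-k^2/64}\frac{dk}{\sqrt{64\pi}}
$$
is the Fourier transform of a measure of total variation at most $e^{1/64}/\sqrt{16\pi}<\frac16$, as one sees from $|\sin x|\leq|x|$. Therefore $\|Y\|_p\leq\frac16\|\od\|_p$ for $1\leq p\leq\infty$. With $\Sigma=(1-M_0^2)^{1/2}=(\cosh Z)^{-1}$ we choose
$$
\Xi=J+\Theta\,,\qquad J=R\Sigma Y\Sigma R\,,\qquad\Theta=\tfrac12\lambda^{-4}R^{-1}\od^2R^{-1}\,.
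$$
The off-diagonal part $J$ will produce the main term, and the block diagonal part $\Theta\geq0$ will absorb the errors. From $\|R\Sigma\|_\infty\leq\lambda^{-1}$ and $\|R^{-1}\|_\infty\leq\lambda$ we get
\begin{equation}\label{eq:JTheta}
\|J\|_\infty\leq\frac16\,,\qquad\int\|J\|_4^4\,d\lambda\leq\frac{v^2}{6^4}\,,\qquad\int\|\Theta\|_2^2\,d\lambda\leq\frac{v^2}{12}\,.
\end{equation}

\emph{Step 3. Evaluation.} Let $\Theta_1,\Theta_2$ be the diagonal blocks of $\Theta$ and let $j$ be the upper right block of $J$. Taking a Schur complement gives
$$
\det(1+\Xi)\geq\det(1+\Theta_1)\det(1+\Theta_2-j^*j)\,.
$$
Since $\ln(1+x)\geq x-x^2$ for $x\geq-\frac12$, and since $\tr\Theta_2j^*j\geq0$, we obtain
\begin{equation}\label{eq:cost}
\tr\Xi-\ln\det(1+\Xi)\leq\tfrac12\|J\|_2^2+\|\Theta\|_2^2+\|J\|_4^4\,.
\end{equation}

Next, $\int R\,\Xi R\,d\lambda=\Omega+\frac16\od^2$, where $\Omega=\int R^2\Sigma\,Y\,\Sigma R^2\,d\lambda$. We have $\int R^4\Sigma^2\,d\lambda\leq\int\lambda R^4\Sigma^2\,d\lambda=\frac12$. By the Schwarz inequality, the linear map $Y\mapsto\Omega$ therefore has norm at most $\frac12$ for $\|\cdot\|_\infty$ and, entry by entry, for $\|\cdot\|_2$. Interpolation gives $\|\Omega\|_4\leq\frac12\|Y\|_4\leq\frac1{12}\|\od\|_4$. The block diagonal part of $E$ is $\{M_0,\dd\}+\dd^2+\od^2$, and its off-diagonal part is $\{M_0,\od\}+\{\dd,\od\}$. By H\"older's inequality,
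\begin{equation}\label{eq:gain}
\tr\od^2E\geq v^2-2uv\,,\qquad\tr\Omega E\geq\tr\Omega\{M_0,\od\}-\tfrac16uv\,.
\end{equation}

Inserting \eqref{eq:JTheta}--\eqref{eq:gain} into \eqref{eq:var}, we arrive at
\begin{align*}
2\calH\geq{}&\tr(Z\coth Z)\od^2+\tr\Omega\{M_0,\od\}-\tfrac12\int\|J\|_2^2\,d\lambda\\
&+u^2-\tfrac12uv+\big(\tfrac1{12}-6^{-4}\big)v^2\,.
\end{align*}
The second line is at least $(u-v/4)^2\geq0$. The upper right block of $\{M_0,\od\}$ has entries $-2(m_{a_i}-m_{b_j})\alpha_{ij}$, and that of $\Sigma Y\Sigma$ has the same entries times $\chi_{ij}$. By \eqref{eq:LK}, the first line on the right therefore equals
$$
4\beta\sum_{i,j}\big[\Kav_T+(2\chi-\chi^2)(L_T-\Kav_T)\big](a_i,b_j)\,|\alpha_{ij}|^2=4\beta\sum_{i,j}\Lt_T(a_i,b_j)\,|\alpha_{ij}|^2\,.
$$
This proves the theorem.
\end{proof}

\begin{corollary}\label{cor:lin}
Let Assumption \ref{ass1} hold and let $T>0$.
\begin{enumerate}[\rm(a)]
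\item Every admissible $\Gamma$ satisfies $\F_T(\Gamma)-F_T^{(0)}\geq\langle\alpha|\Lt_T+V|\alpha\rangle$. In particular, if $\Lt_T+V>0$ on symmetric kernels, then $\F_T(\Gamma)>F_T^{(0)}$ for all $\Gamma\neq\Gamma_0$.
\item If $\langle u|L_T+V|u\rangle<0$ for some symmetric kernel $u\in H^1(\calC\times\R^d)$, then $\inf_\Gamma\F_T(\Gamma)<F_T^{(0)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The kernel $\alpha$ lies in $H^1$, since it is symmetric and $\alpha\alpha^*\leq\gamma$. Let $\Gamma_n$ be the compression of the fiber $\Gamma^k$ to the first $n$ eigenvectors of $\hh^k$ in the first component and of $(\overline\hh)^k$ in the second. Theorem \ref{thm:key} for $\Gamma_n$ reads
\begin{multline*}
\sum_{i\leq n}\Big(a_i\gamma^k_{ii}+b_i(\overline\gamma)^k_{ii}+T\ln(1+e^{-\beta a_i})+T\ln(1+e^{-\beta b_i})\Big)\\
\geq T\tr\sigma(\Gamma_n)+2\sum_{i,j\leq n}\Lt_T(a_i,b_j)\,|\alpha_{ij}^k|^2\,.
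\end{multline*}
Extend $\Gamma_n$ by zero. Then $\sigma(\Gamma_n)\to\sigma(\Gamma^k)$ strongly, and $\sigma\geq0$, so Fatou's lemma gives $\liminf_n\tr\sigma(\Gamma_n)\geq\tr\sigma(\Gamma^k)$. We let $n\to\infty$, average over $k$ and use \eqref{eq:floquet}. The result is $\Tr\hh\gamma-F_T^{(0)}\geq TS(\Gamma)+\langle\alpha|\Lt_T|\alpha\rangle$, which is the asserted inequality. The second assertion follows because $\Gamma_0$ is the only minimizer with $\alpha=0$.

(b) By density we may assume that $u$ is the kernel of a bounded operator. Applying the projection $1(a\leq n)1(b\leq n)$ with $n$ large, we may also assume that $u=1(\hh\leq n)\,u\,1(\overline\hh\leq n)$. Consider
$$
\Gamma=\Gamma_0+\tau\begin{pmatrix}0&u\\ \overline u&0\end{pmatrix}.
$$
In each fiber the perturbation acts in an invariant subspace of $\Gamma_0^k$. Uniformly in $k$, this subspace has bounded dimension and the eigenvalues of $\Gamma_0^k$ on it stay away from $0$ and $1$. Hence $\Gamma$ is admissible for small real $\tau$. The divided difference of $-\sigma'$ at the eigenvalues $(1-m_{a_i})/2$ and $(1+m_{b_j})/2$ is $2\beta L_T(a_i,b_j)$. Second order perturbation theory for matrices thus gives $\F_T(\Gamma)-F_T^{(0)}=\tau^2\langle u|L_T+V|u\rangle+o(\tau^2)$ as $\tau\to0$.
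\end{proof}

\subsection{Semi-classics}\label{sec:semi}

From here to the end of Section \ref{sec:upper}, Assumptions \ref{ass1} and \ref{ass2} are in force. We use the coordinates $X=(x+y)/2\in\calC$ and $r=(x-y)/h$, with measure $dX\,dr$; the constant Jacobian does not affect the sign of a form. Symmetric kernels are those that are even in $r$. Let $P=-i\nabla_X$, so that $\Pi=P+2A(X)$. Since $-ih\nabla_x=p+hP/2$ and $-ih\nabla_y=-p+hP/2$, we have
\begin{equation}\label{eq:st}
\begin{aligned}
s&=(p+B_1)^2+\tfrac{h^2}4(\Pi+B_2)^2+\tfrac{h^2}2\big(W(x)+W(y)\big)-\mu\,,\\
t&=h\,(p+B_1)\cdot(\Pi+B_2)+\tfrac{h^2}2\big(W(x)-W(y)\big)\,.
\end{aligned}
\end{equation}
Here $B_1=\frac h2(A(x)-A(y))$ and $B_2=A(x)+A(y)-2A(X)$ satisfy
\begin{equation}\label{eq:B}
|B_1|+h|B_2|\lesssim\min\{h,h^2|r|\}\,,\quad|\nabla_rB_1|+h|\nabla_rB_2|\lesssim h^2\,,\quad|\nabla_XB_2|\lesssim1\,.
\end{equation}
For functions $u(X,r)$ and $f(r)$ we put
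$$
\|u\|_X=\|u\|+\|Pu\|\,,\qquad\|f\|_*=\|(1+r^2)^{1/2}f\|_{H^1}\,.
$$

The argument of Combes and Thomas \cite{CT} shows that $\|\alpha_*\|_*<\infty$. Write $V=V_1+V_2$, where $V_1$ is the restriction of $V$ to a ball so large that $K_{T_c}(\eps)+V_2:H^1\to H^{-1}$ is invertible. For $k\in\R^d$ the equation for $\alpha_*$ gives
$$
e^{-ik\cdot r}\alpha_*=-\big(K_{T_c}((p+k)^2-\mu)+V_2\big)^{-1}e^{-ik\cdot r}V_1\alpha_*\,.
$$
The right side is differentiable in $k$ with values in $H^1$, and so $r\alpha_*\in H^1$.

Fix $T_0\in(0,T_c)$ and let $T\in[T_0,2T_c]$. Let $\Upsilon$ be the positively oriented boundary of the complex $T_0$-neighborhood of $[-\mu_0,\infty)$. The functions $\kappa(z)=K_T(z)-z$ and $N_T(z)$ are analytic and decay exponentially on the closure of this neighborhood. For every such function $g$ and every self-adjoint $O\geq-\mu_0$,
\begin{equation}\label{eq:cauchy}
g(O)=\frac1{2\pi i}\int_\Upsilon g(z)(z-O)^{-1}\,dz\,.
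\end{equation}
In bounds involving $z\in\Upsilon$ we therefore allow the constants to grow polynomially in $|z|$.

\begin{lemma}\label{lem:basic}
For $z\in\Upsilon$ and functions $u(X,r)$, $\phi(X)$, $\psi(X)$ and $f(r)$, the following hold whenever the right sides are finite:
\begin{align}
\|\rho^{-1/2}tu\|&\lesssim h\|u\|_X\,,\label{eq:b1}\\
\big\|\rho^{1/2}\big((z-s)^{-1}-(z-\eps)^{-1}\big)u\big\|&\lesssim h\|u\|_X\,,\label{eq:b2}\\
\|t(\phi f)-h\,\Pi\phi\cdot pf\|&\lesssim h^2\|\phi\|_{H^1}\|f\|_*\,,\label{eq:b3}\\
\|(s-\eps)(\phi f)\|&\lesssim h^2\|\phi\|_{H^2}\|f\|_*\,,\label{eq:b4}
\end{align}
and
\begin{equation}\label{eq:b5}
\Big|\langle\psi\overline f|s-\eps|\phi f\rangle-h^2\langle\psi|\tfrac14\Pi^2+W|\phi\rangle\int f^2\,dr\Big|\lesssim h^3\|\psi\|_{H^1}\|\phi\|_{H^1}\|f\|_*^2\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:st}, the operators $\rho^{-1/2}(p+B_1)$ and $\rho^{-1/2}h(\Pi+B_2)$ are bounded uniformly in $h$. This gives \eqref{eq:b1}. Since $(p+B_1)^2-p^2=(p+B_1)\cdot B_1+B_1\cdot p$, it also gives $\|\rho^{-1/2}(s-\eps)w\|\lesssim h(\|w\|_X+\|pw\|)$. With $w=(z-\eps)^{-1}u$, the resolvent identity yields \eqref{eq:b2}. The bounds \eqref{eq:b3} and \eqref{eq:b4} follow by multiplying out \eqref{eq:st} and using \eqref{eq:B}.

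In \eqref{eq:b5} the term $p\cdot B_1+B_1\cdot p$ contributes nothing, since $\int\nabla_r\cdot(B_1f^2)\,dr=0$ for every $X$. The term $B_1^2$ and the terms containing $B_2$ are covered by $B_1^2+h^2|B_2|\lesssim h^3|r|$ and $|B_2|\lesssim1$. Finally, moving the translation from $W$ to $\overline\psi\phi$ shows that
$$
\Big|\int_\calC\big(W(X\pm hr/2)-W(X)\big)\overline\psi\phi\,dX\Big|\leq h|r|\,\|W\|_\infty\|\nabla(\overline\psi\phi)\|_{L^1}\,,
$$
which takes care of the electric potential.
\end{proof}

For $u\in H^1(\calC\times\R^d)$ we write
\begin{equation}\label{eq:dec}
\psi(X)=\int\alpha_*(r)u(X,r)\,dr\,,\qquad\xi=u-\psi\alpha_*\,,\qquad\eta=\|\xi\|+h\|u\|_X\,.
\end{equation}
Note that $h\|\psi\|_{H^1}\lesssim\eta$. We also put $\theta(T)=\langle\alpha_*|K_T(\eps)-K_{T_c}(\eps)|\alpha_*\rangle$.

\begin{proposition}\label{prop:exp}
Let $T\in[T_0,2T_c]$ and $F\in\{L_T,\Lt_T\}$. For $u\in H^1(\calC\times\R^d)$ and $\phi\in H^2(\calC)$,
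\begin{multline*}
\big|\langle u|F+V|\phi\alpha_*\rangle-\langle\psi|h^2\calL+\theta(T)|\phi\rangle\big|\\
\lesssim\eta\,\big(h^2\|\phi\|_{H^2}+|T-T_c|\,\|\phi\|\big)+h^2|T-T_c|\,\|u\|\,\|\phi\|_{H^2}\,.
\end{multline*}
\end{proposition}

\begin{proof}
Let $\Phi=\phi\alpha_*$, and let $\approx$ denote equality up to $O(\eta h^2\|\phi\|_{H^2})$. By \eqref{eq:b3}, \eqref{eq:b1} and $|t|\leq\rho$, we have $\|\rho^{-1}t^2\Phi\|\lesssim h^2\|\phi\|_{H^2}$. The remainder in \eqref{eq:taylor} thus contributes at most $C\|\rho^{-1}tu\|\,\|\rho^{-1}t^2\Phi\|\approx0$. Using the equation for $\alpha_*$, we get
\begin{align*}
\langle u|F+V|\Phi\rangle\approx{}&\langle u|K_T(\eps)-K_{T_c}(\eps)|\Phi\rangle\\
&+\langle u|K_T(s)-K_T(\eps)|\Phi\rangle+\langle u|tN_T(s)t|\Phi\rangle\,.
\end{align*}
The first term on the right is $\theta(T)\langle\psi|\phi\rangle+O(|T-T_c|\,\|\xi\|\,\|\phi\|)$.

For the second term let $f_z=(z-\eps)^{-1}\alpha_*$. Since $[r,(z-\eps)^{-1}]=2ip(z-\eps)^{-2}$, the norm $\|f_z\|_*$ is polynomially bounded on $\Upsilon$. By \eqref{eq:cauchy} the second term equals
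$$
\langle u|s-\eps|\Phi\rangle+\frac1{2\pi i}\int_\Upsilon\kappa(z)\,\langle(\overline z-s)^{-1}u|s-\eps|\phi f_z\rangle\,dz\,.
$$
In norm, $u=\psi\alpha_*+O(\eta)$, and \eqref{eq:b2} gives $(\overline z-s)^{-1}u=\psi\overline{f_z}+O(\eta)$. By \eqref{eq:b4} we may make these replacements, and then \eqref{eq:b5} applies. Since $\int f_z^2\,dr=\langle\alpha_*|(z-\eps)^{-2}|\alpha_*\rangle$ and $1+\kappa'=K_T'$, we find
$$
\langle u|K_T(s)-K_T(\eps)|\Phi\rangle\approx h^2\langle\alpha_*|K_T'(\eps)|\alpha_*\rangle\,\langle\psi|\tfrac14\Pi^2+W|\phi\rangle\,.
$$

For the third term let $f_j=p_jN_T(\eps)\alpha_*$, so that $\|f_j\|_*\lesssim1$. From \eqref{eq:b3}, \eqref{eq:b2} and \eqref{eq:cauchy},
$$
\Big\|\rho^{1/2}\Big(N_T(s)t\Phi-h\sum_j(\Pi_j\phi)f_j\Big)\Big\|\lesssim h^2\|\phi\|_{H^2}\,.
$$
We use \eqref{eq:b1}, then \eqref{eq:b3} once more, and then $u=\psi\alpha_*+\xi$, to obtain
$$
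\langle u|tN_T(s)t|\Phi\rangle\approx h\sum_j\langle u|t|(\Pi_j\phi)f_j\rangle\approx h^2\sum_{i,j}\langle\alpha_*|p_ip_jN_T(\eps)|\alpha_*\rangle\,\langle\psi|\Pi_i\Pi_j|\phi\rangle\,.
$$

The second and third terms add up to $h^2\langle\psi|\calL|\phi\rangle$, except that the coefficients \eqref{eq:lambdas} are evaluated at $T$ instead of $T_c$. They are Lipschitz in $T$, which accounts for the last error term.
\end{proof}

\section{A priori bounds on the critical temperature}\label{sec:apriori}

\subsection{Lower bound}

Proposition \ref{prop:exp} is not uniform as $T_0\to0$, so we treat very low temperatures with a single trial state.

\begin{proposition}\label{prop:low}
There is a $T_0\in(0,T_c)$ such that, for all small $h$, we have $\inf_\Gamma\F_T(\Gamma)<F_T^{(0)}$ for all $0\leq T\leq T_0$.
\end{proposition}

\begin{proof}
Since $\langle\alpha_*|K_0(\eps)+V|\alpha_*\rangle<0$, there is a real, even $f$ with $\widehat f\in C_c^\infty$, $|\widehat f|\leq\frac12$ and $\langle f|K_0(\eps)+V|f\rangle<0$. Let $n(p)=\frac12\big(1-\sgn(\eps)(1-4\widehat f(p)^2)^{1/2}\big)$. The state $\Gamma$ with $\gamma=n(-ih\nabla)$ and $\alpha=\widehat f(-ih\nabla)$ is admissible. It is a projection, so its entropy vanishes. With $\eps_-=\max\{-\eps,0\}$,
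$$
(2\pi h)^d\F_T(\Gamma)=-\int\eps_-\,dp+\int|\eps|\,\frac{1-(1-4\widehat f^2)^{1/2}}2\,dp+\int Vf^2\,dr+O(h)\,.
$$
After replacing $f$ by a small multiple, the second and third terms add up to a negative constant, independent of $T$ and $h$.

On the other hand, $\hh\geq(1-h)(-ih\nabla)^2-\mu-Ch$. For $T\leq T_0$ the min-max principle in each fiber gives
$$
(2\pi h)^dF_T^{(0)}\geq-T_0\int\ln\big(1+e^{-((1-h)p^2-\mu-Ch)/T_0}\big)\,dp\,.
$$
The right side tends to $-\int\eps_-\,dp$ as $(T_0,h)\to(0,0)$, and the claim follows.
\end{proof}

We keep this $T_0$ from now on.

\subsection{Upper bound}

By \eqref{eq:LK} there are $c_0,C_0>0$ such that, for $T\in[T_c/2,2T_c]$,
\begin{equation}\label{eq:G}
\Lt_T-\Kav_T\geq\tfrac13T\chi\,(m_a-m_b)^2\geq G(a,b):=c_0(a-b)^2e^{-C_0(a^2+b^2)}\,.
\end{equation}
In the absence of fields $q=hP$ is conserved, and $a$ and $b$ become $\eps_\pm=(p\pm q/2)^2-\mu$. For $q\in\R^d$ we consider the operator
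$$
Q_q=\Kav_{T_c}(\eps_+,\eps_-)+G(\eps_+,\eps_-)+V\geq\tfrac12p^2+\tfrac14q^2-C
$$
in $L^2(\R^d)$.

\begin{lemma}\label{lem:free}
On even functions, $Q_q\geq c\,\big(q^2+1-|\alpha_*\rangle\langle\alpha_*|\big)$ for all $q\in\R^d$. Moreover, $\Lambda_0$ is positive definite.
\end{lemma}

\begin{proof}
The operators $K_{T_c}(\eps_\pm)+V$ arise from $K_{T_c}(\eps)+V$ by conjugation with $e^{\pm iq\cdot r/2}$. They are non-negative by Assumption \ref{ass2}(ii). Therefore
$$
Q_q\geq G(\eps_+,\eps_-)=(p\cdot q)^2g(p,q)\,,
$$
where $g$ is continuous and strictly positive.

We claim that $Q_q\geq cq^2$. If not, there are $q_n\neq0$ and normalized $f_n$ with $\langle f_n|Q_{q_n}|f_n\rangle=o(q_n^2)$. Then $q_n$ and $\|f_n\|_{H^1}$ are bounded. Along a subsequence, $q_n\to q$, $q_n/|q_n|\to e$ and $f_n\rightharpoonup f$ in $H^1$. Since $V$ is compact and $K_{T_c}\geq2T_c$, we have $\langle f|V|f\rangle\leq-2T_c$, so $f\neq0$. But weak lower semicontinuity on bounded sets of momenta gives $\int(p\cdot e)^2g(p,q)|\widehat f|^2\,dp=0$. This contradiction proves the claim.

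The function $p\mapsto K_{T_c}(p^2-\mu)$ has bounded second derivatives. Hence, on even functions,
$$
Q_q\geq K_{T_c}(\eps)+V-Cq^2\geq c\,\big(1-|\alpha_*\rangle\langle\alpha_*|\big)-Cq^2\,.
$$
A convex combination with $Q_q\geq cq^2$ gives the first assertion. For the second we use \eqref{eq:taylor} with $s=\eps+q^2/4$ and $t=p\cdot q$. As $q\to0$,
$$
cq^2\leq\langle\alpha_*|Q_q|\alpha_*\rangle\leq\langle\alpha_*|L_{T_c}(\eps_+,\eps_-)+V|\alpha_*\rangle=q\cdot\Lambda_0q+O(|q|^3)\,,
$$
and so $\Lambda_0\geq c$.
\end{proof}

It follows that $\calL$ is self-adjoint on $H^2(\calC)$ and has compact resolvent. We now include the fields, at the price of an error of order $h$.

\begin{proposition}\label{prop:rough}
{\rm(a)} For $T\in[T_c-h,2T_c]$ and symmetric $u\in H^1(\calC\times\R^d)$, with $\xi$ as in \eqref{eq:dec},
$$
\langle u|\Lt_T+V|u\rangle\geq c\,\big(\|\xi\|^2+h^2\|Pu\|^2\big)-Ch\|u\|^2\,.
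$$

{\rm(b)} Fix $T_1\in(T_c,2T_c]$. For all small $h$, we have $\Lt_T+V>0$ for all $T\geq T_1$.
\end{proposition}

\begin{proof}
Let $a_0,b_0,s_0$ be the operators $a,b,s$ for $A=0$ and $W=0$. Then $s\geq s_0-Ch(s_0+\mu_0+1)$. Also $\|(a-a_0)(z-a_0)^{-1}\|\lesssim h$ for $z\in\Upsilon$. By \eqref{eq:cauchy}, this gives $\|g(a)-g(a_0)\|\lesssim h$ for $g=\kappa$ and for $g(z)=z^je^{-C_0z^2}$ with $j=0,1,2$. The same holds for $b$. Now $\Kav_{T_c}=s+\frac12(\kappa(a)+\kappa(b))$, and $G$ is a sum of three products of such functions. Since $s_0\leq2Q_{hP}+C$, we conclude that
$$
\Kav_{T_c}(a,b)+G(a,b)+V\geq(1-Ch)Q_{hP}-Ch\,.
$$
Part (a) follows from this, \eqref{eq:G}, the bound $\Kav_T\geq\Kav_{T_c}-2h$, and Lemma \ref{lem:free}.

For (b), let $e_1=\inf\spec(K_{T_1}(\eps)+V)$ in $L^2(\R^d)$. Either $e_1\geq2T_1$ or $e_1$ is an eigenvalue. In both cases $e_1>0$, by Assumption \ref{ass2}(ii) and because $K_{T_1}>K_{T_c}$ pointwise. The comparison above, at temperature $T_1$ and without $G$, gives for $T\geq T_1$
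$$
\Lt_T+V\geq\Kav_{T_1}(a,b)+V\geq(1-Ch)\big(\Kav_{T_1}(a_0,b_0)+V\big)-Ch\geq(1-Ch)e_1-Ch\,.
$$
This is positive for small $h$.
\end{proof}

\section{Proof of the main result. Lower bound on $\underline{T_c(h)}$}\label{sec:lower}

The lowest eigenvalue of $h^2\calL+\theta(T)$ is
$$
\omega(T)=h^2\Lambda_2D_c+\theta(T)\,.
$$
On $[T_0,2T_c]$ the function $\theta$ is smooth, with $\theta'\geq c$, $\theta(T_c)=0$ and $T_c\theta'(T_c)=\Lambda_2$. Therefore, on this interval,
\begin{equation}\label{eq:omega}
\omega'\geq c\,,\qquad\omega\big(T_c(1-D_ch^2)\big)=O(h^4)\,,\qquad|T-T_c|\lesssim|\omega(T)|+h^2\,.
\end{equation}

Let $\phi$ be a normalized ground state of $\calL$. We apply Proposition \ref{prop:exp} with $u=\phi\alpha_*$, so that $\psi=\phi$ and $\eta\lesssim h$. This gives
$$
\langle u|L_T+V|u\rangle\leq\omega(T)+C\big(h^3+h|\omega(T)|\big)\,.
$$
By \eqref{eq:omega}, the right side is negative for $T_0\leq T\leq T_c(1-D_ch^2)-C'h^3$ if $C'$ is large enough. Corollary \ref{cor:lin}(b) shows that $\inf_\Gamma\F_T(\Gamma)<F_T^{(0)}$ for these $T$, and Proposition \ref{prop:low} covers $T\leq T_0$. This proves the first inequality in \eqref{eq:main}.\qed

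\section{Proof of the main result. Upper bound on $\overline{T_c(h)}$}\label{sec:upper}

Suppose that $T\in[T_0,2T_c]$ satisfies $\omega=\omega(T)>0$, and that the bottom $E_0$ of the spectrum of $\Lt_T+V$ on symmetric kernels satisfies $E_0\leq0$. By \eqref{eq:omega} we have $T\geq T_c-h$.

Choose a normalized symmetric $u$ with $\|(\Lt_T+V-E_0)u\|\leq h^3$, and decompose it as in \eqref{eq:dec}. Then $\langle u|\Lt_T+V|u\rangle\leq h^3$, so Proposition \ref{prop:rough}(a) gives
$$
\eta\lesssim h^{1/2}\,,\qquad\|\psi\|^2=1-\|\xi\|^2\geq\tfrac12\,.
$$
We test the approximate eigenvalue equation with $\phi\alpha_*$, where
$$
\phi=\big(h^2\calL+\theta(T)-E_0\big)^{-1}\psi\,.
$$
The spectral theorem gives $\|\phi\|\leq1/\omega$ and $\|h^2(\calL-\Lambda_2D_c)\phi\|\leq1$. Since the domain of $\calL$ is $H^2(\calC)$, these bounds and \eqref{eq:omega} imply
$$
h^2\|\phi\|_{H^2}+|T-T_c|\,\|\phi\|\lesssim1+h^2/\omega\,.
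$$

By the choice of $u$, we have $|\langle u|\Lt_T+V-E_0|\phi\alpha_*\rangle|\leq h^3/\omega$. Since $\langle u|\phi\alpha_*\rangle=\langle\psi|\phi\rangle$, Proposition \ref{prop:exp} compares this matrix element with $\langle\psi|h^2\calL+\theta(T)-E_0|\phi\rangle=\|\psi\|^2$. Thus
$$
\frac12\leq\|\psi\|^2\lesssim\frac{h^3}\omega+\big(h^{1/2}+|T-T_c|\big)\Big(1+\frac{h^2}\omega\Big)\lesssim h^{1/2}+|T-T_c|+\frac{h^{5/2}}\omega\,,
$$
where the last step uses \eqref{eq:omega} again. Hence there is a $T_1\in(T_c,2T_c]$, independent of $h$, such that $T\leq T_1$ forces $\omega\lesssim h^{5/2}$.

In view of \eqref{eq:omega}, we have shown that $\Lt_T+V>0$ on symmetric kernels whenever
$$
T_c(1-D_ch^2)+Ch^{5/2}\leq T\leq T_1\,.
$$
Proposition \ref{prop:rough}(b) gives the same for $T\geq T_1$. By Corollary \ref{cor:lin}(a), $\F_T(\Gamma)>F_T^{(0)}$ for all these $T$ and all $\Gamma\neq\Gamma_0$. This proves the last inequality in \eqref{eq:main}, and with it Theorem \ref{main}.\qed

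\appendix

\section{Assumption \ref{ass2}(ii) cannot be omitted}\label{app}

This appendix is not needed for Theorem \ref{main}. It gives an example in which pairs with non-zero total momentum form above $T_c$. For a related effect in a lattice model, see \cite{LKK}.

\begin{proposition}
Let $d=1$, $\mu=1$, $A=0$ and $W=0$. There is a bounded, even, compactly supported $V$ that satisfies Assumption \ref{ass2}(i) and for which $\liminf_{h\to0}\overline{T_c(h)}>T_c$. In particular, \eqref{eq:intro} fails for every real number $D_c$.
\end{proposition}

\begin{proof}
For $E>0$ and $0\leq q<1$ let
$$
I(T,q)=\int_\R\frac{\cos^2(\pi p/2)}{L_T(\eps_+,\eps_-)+E}\,dp\,.
$$
By \eqref{eq:chain} we have $L_T\geq|s|$, and as $T\to0$ it tends to $|s|$ if $|t|<|s|$ and to infinity if $|t|>|s|$. Therefore $I(T,q)$ tends to
\begin{align*}
I(0,q)&=\int_{||p|-1|>q/2}\frac{\cos^2(\pi p/2)}{|p^2-1+q^2/4|+E}\,dp\\
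&=I(0,0)+\frac{q^2}4\int_\R\frac{\sgn(1-p^2)\cos^2(\pi p/2)}{(|p^2-1|+E)^2}\,dp+O(q^3)\,.
\end{align*}
Here $E$ is fixed, and the omitted intervals contribute $O(q^3)$ because the cosine vanishes at $p=\pm1$. As $E\to0$, the last integral tends to $\int\sgn(1-p^2)g(p)^2\,dp$, where
$$
g(p)=\frac{\cos(\pi p/2)}{1-p^2}=\int_0^{\pi/2}\cos r\,\cos pr\,dr\,.
$$
This limit is positive, because $g>\pi/4$ on $(-1,1)$, while $\int_\R g^2=\pi^2/4$ by Plancherel's theorem. We can thus fix positive $E$, $q$ and $T_*$, in this order, such that $I(T_*,q)>I(T_*,0)$.

Let $w_n$ be $n/2$ times the characteristic function of $\{||r|-\pi/2|<1/n\}$. Let $\nu_1(q)\geq\nu_2(q)$ be the two largest min-max values, over even $f\in H^1(\R)$, of
$$
\frac{\langle f|w_n|f\rangle}{\langle f|L_{T_*}(\eps_+,\eps_-)+E\,1_{\{|r|<n\}}|f\rangle}\,.
$$
As $n\to\infty$, the form in the numerator converges in norm on $H^1$ to the rank one form $2|f(\pi/2)|^2$. The forms in the denominator are uniformly equivalent to $\|f\|_{H^1}^2$, and the corresponding operators on $H^1$ converge strongly. Hence $\nu_1(q)\to I(T_*,q)/\pi$ and $\nu_2(q)\to0$, and the same holds with $0$ in place of $q$. We fix $n$ so large that $\nu_1(q)>\nu_1(0)>\nu_2(0)$, and put
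$$
V=E\,1_{\{|r|<n\}}-w_n/\nu_1(0)\,.
$$

On even functions $K_{T_*}(\eps)+V$ is then non-negative with a one-dimensional kernel. So $T_c=T_*$ and Assumption \ref{ass2}(i) holds. On the other hand, some even $f$ satisfies $\langle f|L_{T_*}(\eps_+,\eps_-)+V|f\rangle<0$. By continuity this persists for a fixed $T>T_*$ and all $q'$ near $q$. For every small $h$ we can take such a $q'$ in $2\pi h\Z$. Corollary \ref{cor:lin}(b) with $u=e^{iq'X/h}f(r)$ then gives $\overline{T_c(h)}\geq T$.
\end{proof}

\end{document}
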